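\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Probe Tomography near the Heisenberg Limit}
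\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that control and measurement of a single qubit recover the couplings of a generic spin system, within any fixed distance of that qubit, to accuracy $\eps$ in total time $\eps^{-1-o(1)}$. The bound does not depend on the size of the system, and the exponent is optimal.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

To probe a quantum system is to act on a small part of it, let the whole system evolve, and observe the same part again. The direct problem is to predict the outcomes from the Hamiltonian. The inverse problem asks whether the outcomes determine the Hamiltonian, and how long one has to measure. Averaging over independent repetitions gives accuracy $\eps$ in time of order $\eps^{-2}$. A coherently accumulated phase gives the same accuracy in time of order $\eps^{-1}$, which is called the Heisenberg limit.

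Chen, Cotler and Huang \cite{CCH} formalized this inverse problem for many-body systems under the name of quantum probe tomography. They proved that a generic translation- and rotation-invariant nearest-neighbor Hamiltonian in dimension at most three can be learned from one qubit, up to inversion, in time polynomial in $1/\eps$. The first open problem in \cite[Section 3]{CCH} includes the question of reaching the Heisenberg scaling. The difficulty is that the probe is strongly coupled to a large system which cannot be controlled, so its phase is normally lost in time of order one. Decoupling pulses protect the phase, but they do so by removing the couplings that are to be measured.

In this paper we attain the Heisenberg exponent, for that family in every dimension and for inhomogeneous systems on unknown graphs. The idea is to measure the failure of algebraic relations. The field felt by the probe is operator valued, and its components and their time derivatives satisfy polynomial identities which depend on the couplings. We construct pulse sequences which couple the probe to any prescribed Jordan polynomial in these operators and, to very high order, to nothing else. If the polynomial vanishes for our current guess of the Hamiltonian, its true value is as small as the error of the guess. The probe then stays coherent long enough to halve that error.

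Identification through a small subsystem was studied for special spin models in \cite{BMN,BM,DPK,SC}. For controllable systems, Burgarth and Yuasa \cite{BY} proved identifiability up to a global unitary. Spectral information is recovered from one probe with polynomial cost in \cite{MKSI}. With access to all sites, the Heisenberg limit was reached by Huang, Tong, Fang and Su \cite{HTFS}, see also \cite{BLMT,DOS}. Without control during the evolution it fails in general \cite{DOS,GMCCH}. Recently Liu, Xu, Gorshkov, Wu, Wang and Wei \cite{LXG} reached it with a single measured qubit, and with nearly optimal dependence on the length of a chain. Their protocol applies fast single-qubit controls throughout the system. Here nothing is ever applied to a site other than the probe.

To state the results, let $V$ be a finite set of qubits and let $o\in V$ be the probe. We use the model of \cite[Section 2.1]{CCH}. An \emph{experiment} starts from a Gibbs state $e^{-\beta H}/\tr e^{-\beta H}$ with $\beta\ge0$. It applies finitely many quantum instruments to the probe, separated by periods of free evolution, and records their outcomes. Instruments are exact and instantaneous, and a unitary one is called a \emph{pulse}. There are no ancillas. A \emph{protocol} is a sequence of experiments, each chosen using the earlier outcomes. Its \emph{cost} is the total evolution time plus the total number of instruments. Classical computation is not counted.

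\begin{definition}\label{def_rate}
A quantity can be learned \emph{at the nearly Heisenberg rate} on a class of Hamiltonians if there is a constant $C$ with the following property. For all $\eps,p\in(0,1/4)$ there is a protocol, using only $\beta=0$, which for each $H$ in the class returns the quantity with error at most $\eps$ with probability at least $1-p$, has cost at most
\begin{equation}\label{eq_rate}
\eps^{-1}\exp\bigl(C\sqrt{\log(1/\eps)}\bigr)\log(1/p),
\end{equation}
and consists of at most $C\log(1/\eps)\log\bigl(p^{-1}\log(1/\eps)\bigr)$ experiments.
\end{definition}

Let $\sigma_v=(\sigma_v^1,\sigma_v^2,\sigma_v^3)^T$ be the Pauli matrices at $v$. A two-body Hamiltonian has the form
\begin{equation}\label{eq_H}
H=\sum_{v}h_v\cdot\sigma_v+\sum_{\{v,w\}}\sigma_v\cdot J_{vw}\sigma_w,
\qquad h_v\in\R^3,\quad J_{vw}=J_{wv}^T\in\R^{3\times3}.
\end{equation}
We write $v\sim w$ if $J_{vw}\ne0$, and we suppose that the resulting graph is connected. Two such Hamiltonians are \emph{gauge equivalent} if they differ by a relabeling of the sites other than $o$ and by single-qubit unitaries at those sites. No experiment distinguishes them.

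\begin{assumption}\label{assump}
For each site $v$,
\begin{itemize}
\item the matrices $J_{vw}$, $w\sim v$, are invertible, and
\item the matrices $J_{vw}J_{vw}^T$, $w\sim v$, are pairwise distinct.
\end{itemize}
\end{assumption}

This holds for almost all couplings on any graph, including the complete graph, and it puts no condition on the fields. Let $\mathcal H(\Delta,\gamma)$ be the class of Hamiltonians \eqref{eq_H}, on any number of qubits, whose graph has degree at most $\Delta$ and which satisfy
\[
|h_v|\le1,\quad \|J_{vw}\|\le1,\quad |\det J_{vw}|\ge\gamma,\quad
\|J_{vw}J_{vw}^T-J_{vw'}J_{vw'}^T\|\ge\gamma
\]
for all sites $v$, all edges $v\sim w$, and all neighbors $w'\ne w$ of $v$. Let $V_r$ be the ball of radius $r$ about $o$, and let $H_{[r]}$ be the sum of the terms of $H$ that act on some site of $V_{r-1}$. We can now state the main result.

\begin{theorem}\label{thm_main}
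\leavevmode
\begin{enumerate}
\item Let $H$ and $\tilde H$ be two-body Hamiltonians on connected graphs, and let $H$ satisfy Assumption \ref{assump}. If all experiments at $\beta=0$ have the same outcome distributions for $H$ and $\tilde H$, then $H$ and $\tilde H$ are gauge equivalent.
\item Let $r,\Delta\ge1$ and $\gamma>0$. On $\mathcal H(\Delta,\gamma)$, the Hamiltonian $H_{[r]}$ can be learned up to gauge equivalence at the nearly Heisenberg rate. Its graph is found exactly and its coefficients to accuracy $\eps$. The same bounds hold if every experiment starts from one and the same unknown state in place of the Gibbs state.
\end{enumerate}
\end{theorem}

The family of \cite{CCH} violates Assumption \ref{assump} in dimension two and higher, so it needs a separate statement. Let $V\subset\mathbb Z^n$ contain all points of $\ell^1$-norm at most $2$, let $o=0$, and let
\begin{equation}\label{eq_lattice}
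H=\sum_{v\in V}h\cdot\sigma_v+\sum_{j=1}^n\ \sum_{v,\,v+e_j\in V}\sigma_v\cdot J\sigma_{v+e_j}.
\end{equation}
Inversion about the probe replaces $J$ by $J^T$. We introduce the nonzero polynomial
\[
q(h,J)=\det J\cdot\tr\bigl[(JJ^T-J^TJ)^2\bigr]\cdot\det\bigl(h,J^TJh,(J^TJ)^2h\bigr)\cdot\det\bigl(h,JJ^Th,(JJ^T)^2h\bigr).
\]

\begin{theorem}\label{thm_lattice}
Let $n\ge1$ and $\gamma>0$. On the class of Hamiltonians \eqref{eq_lattice} with arbitrary $V$ as above and with $|h|\le1$, $\|J\|\le1$, $|q(h,J)|\ge\gamma$, the pair $(h,J)$ can be learned up to $J\mapsto J^T$ at the nearly Heisenberg rate.
\end{theorem}

After a change of the unit of time, a random pair $(h,J)$ with a density satisfies these bounds with probability as close to one as we wish, if $\gamma$ is small. Thus the theorem covers the smoothed instances of \cite{CCH}. On the classes of both theorems every protocol has cost at least $c/\eps$, whatever temperatures it uses, see Section \ref{sub_lower}. The optimal exponent is therefore one. We do not know whether the subpolynomial factor in \eqref{eq_rate} can be removed. We also do not estimate how $C$ depends on $r$ and $\gamma$, so the question of \cite{CCH} about the dependence on the smoothing parameter is not addressed.

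The proofs are arranged as follows. In Section \ref{sec_prelim} we differentiate the data in several waiting times and obtain the traces of polynomials in the field. In Section \ref{sec_pulses} we construct the pulse sequences, using concatenated decoupling \cite{KL} and the time stretching of \cite{KLV}. In Section \ref{sec_layer} a layer stripping argument expresses each spin as a polynomial in the field, which proves uniqueness. Section \ref{sec_relations} shows that the relations of a Hamiltonian determine it with Lipschitz stability. Section \ref{sec_recon} turns this into an iteration which halves the error at each step. Iterations that amplify a residual error appear in \cite{HKOT,BLMT,DOS}, where the current estimate is cancelled by controls on the whole system. Relations replace those controls. Finally, Section \ref{sec_general} shows that in any linear family of local Hamiltonians, identifiability implies the nearly Heisenberg rate at generic parameters.

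\section{The forward problem and the probe data}\label{sec_forward}

\subsection{Local Hamiltonians}
In Sections \ref{sec_forward}--\ref{sec_pulses} the probe is a qubit and the other sites have any finite dimension. We call $H$ \emph{$L$-local} if it is a sum of Hermitian terms of norm at most $L$, each acting on at most $L$ sites, with at most $L$ terms acting on each site. The classes in Theorems \ref{thm_main}(2) and \ref{thm_lattice} are $L$-local for a fixed $L$.

We write $\tau$ for the normalized trace and $X,Y,Z$ for $\sigma_o^1,\sigma_o^2,\sigma_o^3$. A \emph{bath operator} is one that acts trivially on the probe. Every operator has a unique decomposition
\[
x=x_0+Xx_1+Yx_2+Zx_3
\]
with bath operators $x_a$. We set $\Pi x=x-x_0$. Since $x_0$ is the average of the conjugates of $x$ by $1,X,Y,Z$, we have $\|x_0\|\le\|x\|$ and $\|\Pi x\|\le2\|x\|$. For the Hamiltonian we write
\[
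H=K+XB^1+YB^2+ZB^3,\qquad \delta=i[K,\cdot\,],\qquad \alpha_z(x)=e^{izK}xe^{-izK},
\]
and we call $B=(B^1,B^2,B^3)^T$ the \emph{field}. If $H$ is $L$-local, so is $K$, and each $B^a$ has norm at most $L^2$ and acts on at most $L^2$ sites. The following standard estimate makes all our constants independent of the number of sites.

\begin{lemma}\label{lm_local}
Let $H$ be $L$-local and let $x$ act on at most $k\ge1$ sites. Then $[H,x]$ and $[K,x]$ act on at most $k+kL^2$ sites, and
\[
\|\ad_H^jx\|,\ \|\ad_K^jx\|\le(2kL^3)^jj!\,\|x\|.
\]
In particular $\|\alpha_z(x)\|\le2\|x\|$ for complex $z$ with $|z|\le(4kL^3)^{-1}$.
\end{lemma}
\begin{proof}
A nested commutator of $x$ with $j$ terms acts on at most $k+jL\le kL(j+1)$ sites. At most $kL^2(j+1)$ terms meet these sites, and a commutator with one of them multiplies the norm by at most $2L$. The bounds follow by induction, and the last claim by summing the Taylor series.
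\end{proof}

\subsection{The probe data and a lower bound}\label{sub_lower}
Let $\cL=i[H,\cdot\,]$. If an experiment starts in the state $\omega$, a given sequence of outcomes has probability
\begin{equation}\label{eq_data}
\omega\bigl(E_0\,e^{t_1\cL}E_1\cdots e^{t_k\cL}E_k\,1\bigr),\qquad t_j\ge0.
\end{equation}
Here the $E_j$ are completely positive maps of the matrix algebra of the probe with $E_j1\le1$, and all such maps occur.

\begin{prop}\label{pp_lower}
Let $H$ be $L$-local and let $g$ be a unitary on the probe. For a protocol of cost at most $T$, the laws of the outcomes for $H$ and $gHg^*$ are at total variation distance at most $C(L)T\|g-1\|$.
\end{prop}
\begin{proof}
The Gibbs states are conjugate by $g$, so they differ by at most $2\|g-1\|$ in trace norm. Also $\|gHg^*-H\|\le2\|g-1\|\|H-K\|$. By Duhamel's formula the claim holds for one experiment. For a protocol, couple the outcomes one experiment at a time until they first differ.
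\end{proof}

The classes in our theorems are invariant under a simultaneous rotation of all spins. This has the same effect on the data as a rotation of the probe alone. It rotates $h_o$, which is unchanged by the gauge and by $J\mapsto J^T$. Fix a member of the class with $h_o\ne0$, and rotate by an angle $O(\eps)$ so that $h_o$ moves by $3\eps$. A protocol of accuracy $\eps$ distinguishes the two Hamiltonians, so for small $\eps$ its cost is at least $c/\eps$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Polynomials in the field}
Let $\cP$ be the free unital complex $*$-algebra on self-adjoint symbols $b^a_j$, where $a=1,2,3$ and $j\ge0$. Let $\partial$ be the derivation with $\partial b_j^a=b_{j+1}^a$. Substituting $\delta^jB^a$ for $b^a_j$ turns $P\in\cP$ into a bath operator $P(H)$, and $(\partial P)(H)=\delta(P(H))$. Let $\cP_r$ be the unital subalgebra generated by the symbols with $j<r$.

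The Jordan product is $x\circ y=(xy+yx)/2$. We shall use
\begin{equation}\label{eq_jordan}
xyx=2x\circ(x\circ y)-x^2\circ y,\qquad [x,[x,y]]=4x^2\circ y-4x\circ(x\circ y).
\end{equation}
Let $\cJ_r\subset\cP_r$ be the smallest real subspace that contains $1$ and the symbols with $j<r$ and is closed under $\circ$. Then $\partial\cJ_r\subset\cJ_{r+1}$. Elements of $\cJ=\bigcup_r\cJ_r$ are called \emph{Jordan polynomials}. Their values are Hermitian. We write $\cP_r(H)$ and $\cJ_r(H)$ for the spaces of values.

A set of polynomials is \emph{bounded} if it is a bounded subset of a finite-dimensional subspace. For $P$ in a bounded set and $H$ $L$-local, Lemma \ref{lm_local} shows that $P(H)$ acts on a bounded number of sites and that
\begin{equation}\label{eq_bounded}
\|P(H)\|\le C,\qquad\|\delta(P(H))\|\le C\|P(H)\|,\qquad\|\alpha_z(P(H))\|\le C\quad\text{for }|z|\le1/C,
\end{equation}
where $C$ depends only on the set and on $L$.

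\subsection{Moments}
We call the numbers $\tau(P(H))$, $P\in\cP$, the \emph{moments} of $H$. They can be read from mixed derivatives of the data. Bath correlations are extracted in a similar way in \cite{WCPWL}.

\begin{lemma}\label{lm_moments}
Let $P\in\cP$. The outcome distributions of experiments started in a state $\omega$ determine $\omega(P(H))$. For $L$-local $H$, this number can be estimated within $\kappa>0$, with failure probability at most $p<1/4$, at cost $C(P,L,\kappa)\log(1/p)$.
\end{lemma}
\begin{proof}
Let $\mathsf l(x)$ and $\mathsf r(x)$ denote left and right multiplication. On the tensor product of the probe and bath algebras,
\[
\cL=i\sum_a\mathsf l(\sigma_o^a)\otimes\mathsf l(B^a)-i\sum_a\mathsf r(\sigma_o^a)\otimes\mathsf r(B^a)+\mathrm{id}\otimes\delta.
\]
The seven first factors are linearly independent in the algebra $\mathfrak E$ of linear maps of $M_2(\mathbb C)$. As $\mathfrak E$ is a full matrix algebra, every linear map $\mathfrak E\to\mathfrak E$ has the form $F\mapsto\sum_jE_jFE_j'$. Hence $\mathrm{id}\otimes\mathsf l(B^a)$ and $\mathrm{id}\otimes\delta$ have the form $\sum_jE_j\cL E_j'$, with $E_j,E_j'\in\mathfrak E$ independent of $H$. Moreover $[\delta,\mathsf l(x)]=\mathsf l(\delta x)$, and the maps allowed in \eqref{eq_data} span $\mathfrak E$. So $\omega(P(H))$ is a fixed linear combination of the derivatives
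\[
\omega(E_0\cL E_1\cdots\cL E_k1)
\]
of \eqref{eq_data} at $t_1=\dots=t_k=0$.

To estimate such a derivative, replace the $j$th factor $\cL$ by $(e^{t_j\cL}-\mathrm{id})/t_j$, going from left to right. The factors already replaced have norms at most $2/t_1,\dots,2/t_{j-1}$. The operator $x$ to the right has bounded norm and support, and the error on it is at most $t_j\|\cL^2x\|/2\le Ct_j$. With $t_j=t^{2^{j-1}}$ the total error is at most $Ct$. Fix $t$ so small that the error in $\omega(P(H))$ is at most $\kappa/2$. It remains to estimate a fixed linear combination of probabilities, and Hoeffding's inequality applies.
\end{proof}

Conversely, for $\omega=\tau$ the Taylor coefficients of \eqref{eq_data} are moments. Thus the moments carry exactly the information in the data at $\beta=0$.

\begin{lemma}\label{lm_Phi}
Suppose that $\tau(P(H))=\tau(P(\tilde H))$ for all $P\in\cP_r$, where $r\ge1$. Then $\Phi(P(H))=P(\tilde H)$ defines a trace preserving $*$-isomorphism $\cP_r(H)\to\cP_r(\tilde H)$. It satisfies $\Phi B=\tilde B$, and $\Phi\delta=\tilde\delta\Phi$ on $\cP_{r-1}(H)$.
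\end{lemma}
\begin{proof}
We have $P(H)=0$ if and only if $\tau((P^*P)(H))=0$. So the two evaluation maps have the same kernel.
\end{proof}

\section{Interaction of pulses}\label{sec_pulses}

A \emph{word} is a finite product $W(t)$ of factors
\[
g\,e^{-iatH}g^*\qquad\text{and}\qquad g\,e^{-iatZ}g^*,
\]
where the numbers $a\ge0$ and the probe unitaries $g$ depend neither on $H$ nor on $t$. Its \emph{duration} is the sum of the numbers $a$ over the factors of the first kind. Its \emph{size} is the number of factors plus the sum of all the numbers $a$. For $0<t\le1$, a word is implemented by pulses and free evolution at a cost of at most its size plus one. Products of words, conjugates by probe unitaries, and rescalings $W(\lambda t)$ with $\lambda\ge0$ are words.

\subsection{Leading terms}
In this subsection the symbol $O$ refers to Taylor expansions at $t=0$ for fixed $H$. If $U,U'$ are entire operator functions with $U(0)=U'(0)=1$ and $\Pi U,\Pi U'=O(t^k)$, then
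\begin{equation}\label{eq_add}
\Pi(UU')=\Pi U+\Pi U'+O(t^{k+1}).
\end{equation}
For $\sigma\in\{X,Z\}$ define the echo $\cS_\sigma U=U\sigma U\sigma$. Write $U=U_++U_-$, where $U_+$ commutes and $U_-$ anticommutes with $\sigma$. The corresponding decomposition of the echo is
\begin{equation}\label{eq_echo}
\cS_\sigma U=(U_+^2-U_-^2)+[U_-,U_+].
\end{equation}
Since $U_+=1+O(t)$, the echo raises the order of vanishing of the anticommuting part by at least one.

We say that $W$ \emph{produces $P\in\cJ$ at order $m\ge1$} if, for every $H$,
\[
\Pi W(t)=-it^mZP(H)+O(t^{m+1}).
\]
Jordan algebras are known to arise in control through one qubit \cite{KOM}. We need the following version, in which the word does not depend on $H$ and time never runs backwards.

\begin{lemma}\label{lm_produce}
For a bounded set $\mathcal B\subset\cJ$ there are $m$ and $C$ such that each $P\in\mathcal B$ is produced at order $m$ by a word of size at most $C$.
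\end{lemma}
\begin{proof}
Let $\cV_m$ be the set of Jordan polynomials produced at order $m$. By \eqref{eq_add}, products of words produce sums. Rescaling multiplies the polynomial by $\lambda^m$, and conjugation by $X$ changes its sign. So $\cV_m$ is a real vector space, and the elements of a bounded subset are produced by words of bounded size. It suffices to show that the $\cV_m$ increase to $\cJ$.

The word $e^{-itZ}$ shows that $1\in\cV_1$. Also
\[
e^{-itH/2}\sigma_o^ae^{-itH/2}\sigma_o^a=1-itK-it\sigma_o^aB^a+O(t^2),
\]
and a conjugation gives $b^a_0\in\cV_1$.

If $W$ produces $P$ at order $m$, then $\cS_ZW$ produces $2P$. Iterating the echo and rescaling, we can arrange for any given $M>m$ that
\begin{equation}\label{eq_normal}
W=Q-it^mZ\tilde P+O(t^M),\qquad Q=1-iatK+O(t^2),\quad\tilde P=P(H)+O(t).
\end{equation}
Here $Q(t)$ and $\tilde P(t)$ are bath operators and $a$ is the duration of $W$.

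We claim that $\partial\cV_m\subset\cV_{m+1}$. Take $M=m+2$. By \eqref{eq_echo},
\[
\Pi\,\cS_XW=-it^mZ[\tilde P,Q]+O(t^{m+2})=-iat^{m+1}Z\,\delta(P(H))+O(t^{m+2}).
\]
If $a>0$, this proves the claim. If $a=0$, the word acts only on the probe. Then $P(H)$ is scalar, and the empty word produces $\partial P$.

Next we claim that $\cV_{m'}\circ\cV_{m''}\subset\cV_m$ for $m=m'+m''$. We compute modulo $t^{m+1}$ and omit the argument $H$. Take words \eqref{eq_normal} for $P'$ and $P''$, conjugate them so that $Z$ becomes $X$ and $Y$ respectively, and let $W$ be their product. Its components satisfy
\[
W_1=-it^{m'}P'+O(t^{m'+1}),\qquad W_2=-it^{m''}P''+O(t^{m''+1}),\qquad W_3\equiv-it^mP'P''.
\]
Whenever $W_3=O(t^m)$, formula \eqref{eq_echo} gives
\[
(\cS_ZW)_j\equiv[W_j,W_0]\quad(j=1,2),\qquad(\cS_ZW)_3\equiv2W_3-i[W_1,W_2].
\]
After one echo the third component is $-2it^mP'\circ P''$, and the first two vanish to orders at least $m'+1$ and $m''+1$. Each further echo doubles the third component and raises these orders. Thus $\cS_Z^mW$ produces $2^mP'\circ P''$ at order $m$, which proves the claim.

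Taking $P''=1$ gives $\cV_m\subset\cV_{m+1}$. The two claims now show that the union is $\cJ$.
\end{proof}

\subsection{Removal of the higher order terms}
We shall apply Lemma \ref{lm_produce} when $P(H)$ is very small. Errors proportional to $\|P(H)\|$ are then harmless, but all other errors must be removed to high order.

\begin{prop}\label{pp_synthesis}
For $L\ge1$ and a bounded set $\mathcal B\subset\cJ$ there are $m\ge1$ and $A\ge e$ with the following property. For each $P\in\mathcal B$ and each integer $N>m$ there are a word $W^{[N]}$ of size at most $A^N$ and a number $c_N\in[A^{-1},A^N]$ such that, for every $L$-local $H$ and $0<t\le A^{-N}$,
\begin{equation}\label{eq_synthesis}
\bigl\|W^{[N]}(t)-Q\exp\bigl(-ic_Nt^mZP(H)\bigr)\bigr\|\le A^Nt^{m+1}\|P(H)\|+4(A^Nt)^N
\end{equation}
for some unitary bath operator $Q$.
\end{prop}
\begin{proof}
We write $P$ for $P(H)$. Constants $C$ depend only on $\mathcal B$ and $L$.

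\emph{Step 1: the word.} For an entire operator function $U$ with $U(0)=1$, put
\[
\cT_kU(t)=(\cS_ZU)(t)^2\,X\,(\cS_ZU)(2^{1/k}t)\,X.
\]
Suppose that $\Pi U=O(t^k)$. By \eqref{eq_add}, $\Pi\,\cS_ZU=t^kZx+O(t^{k+1})$ for a bath operator $x$, and then
\[
\Pi\,\cT_kU=(1+1-2)\,t^kZx+O(t^{k+1})=O(t^{k+1}).
\]
Set $U^{[N]}=\cT_{N-1}\cdots\cT_{m+1}U$. Expanding the recursion, we get
\begin{equation}\label{eq_blocks}
U^{[N]}(t)=\prod_{j=1}^{M}g_jU(s_jt)g_j^*,\qquad M=6^{N-m-1},\quad1\le s_j\le2^N.
\end{equation}
Here $s_j$ and $g_j$ do not depend on $U$, and $g_jZg_j^*=\nu_jZ$ with $\nu_j=\pm1$. Define
\[
c_N=\sum_j\nu_js_j^m=\prod_{k=m+1}^{N-1}2\,(2-2^{m/k}).
\]
All factors lie in $(0,2)$, and those with $k\ge2m$ exceed $1$. Hence $1/C\le c_N\le2^N$.

Let $W$ be the word of Lemma \ref{lm_produce}. Then $W^{[N]}$ is a word of size at most $C^N$. From now on we take
\[
U(t)=W(t)\exp(it^mZP).
\]
This function is used only in the proof. It is unitary for real $t$, and $\Pi U=O(t^{m+1})$ by \eqref{eq_add}. Therefore $\Pi U^{[N]}=O(t^N)$.

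\emph{Step 2: a bound for complex $t$.} Let $F$ be a product of consecutive factors in \eqref{eq_blocks}, and let $a\le C^N$ be the total duration of the corresponding words $W(s_jt)$. We claim that, for some $\Lambda=C^N$,
\begin{equation}\label{eq_complex}
\|e^{iatK}F(t)-1\|\le\Lambda|t|\qquad\text{for }t\in\mathbb C,\ |t|\le1/\Lambda.
\end{equation}
Write $F=f_k\cdots f_1$ as a product of single exponentials, and let $a_j$ be the duration accumulated in $f_1,\dots,f_j$. Then $e^{iatK}F$ is the product of the operators $e^{ia_jtK}f_je^{-ia_{j-1}tK}$. If $f_j$ is a free evolution conjugated by $g$, this operator is the time-ordered exponential of
\[
-it\,\alpha_{st}\bigl(g(H-K)g^*\bigr),\qquad a_{j-1}\le s\le a_j.
\]
Otherwise it is a probe rotation from the word, or it has the form $\exp\bigl(\pm i(s_lt)^mZ\alpha_{a_jt}(P)\bigr)$. For $|t|\le C^{-N}$, Lemma \ref{lm_local} and \eqref{eq_bounded} show that the integrated norms of all the exponents add up to at most $C^N|t|$. The Dyson series gives \eqref{eq_complex}.

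Apply this to $F=U^{[N]}$. The entire function $e^{iatK}\Pi U^{[N]}=\Pi(e^{iatK}U^{[N]}-1)$ has norm at most $2$ for $|t|\le1/\Lambda$ and vanishes to order $N$ at zero. By the Schwarz lemma, $\|\Pi U^{[N]}(t)\|\le2(\Lambda t)^N$ for $0<t\le1/\Lambda$. As $U^{[N]}(t)$ is unitary, the singular values of $U^{[N]}(t)-\Pi U^{[N]}(t)$ are within $2(\Lambda t)^N$ of $1$. Its polar decomposition gives a unitary bath operator $Q$ with
\begin{equation}\label{eq_Q}
\|U^{[N]}(t)-Q\|\le4(\Lambda t)^N.
\end{equation}

\emph{Step 3: comparison with the word.} Insert $W(t)=U(t)\exp(-it^mZP)$ into formula \eqref{eq_blocks} for $W^{[N]}$, and move the exponentials to the right. For real $t$ this gives
\[
W^{[N]}(t)=U^{[N]}(t)\prod_{j=1}^M\exp\bigl(-i\nu_j(s_jt)^mF_j^*ZPF_j\bigr),
\]
where $F_j$ is the product of the factors of \eqref{eq_blocks} to the right of the $j$th. By \eqref{eq_complex} and \eqref{eq_bounded},
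\[
\|F_j^*ZPF_j-ZP\|\le2\Lambda t\|P\|+C^Nt\|\delta P\|\le C^Nt\|P\|.
\]
Replacing each $F_j^*ZPF_j$ by $ZP$ turns the product into $\exp(-ic_Nt^mZP)$. Since $\|e^{ix}-e^{iy}\|\le\|x-y\|$ for Hermitian $x,y$, the error is at most $C^Nt^{m+1}\|P\|$. Together with \eqref{eq_Q}, this proves \eqref{eq_synthesis} for large $A$.
\end{proof}

\subsection{The trace of a small polynomial}
We know nothing about the unitary $Q$ in \eqref{eq_synthesis}. We shall only use that it preserves the trace.

\begin{prop}\label{pp_small}
Let $L\ge1$, let $\mathcal B\subset\cJ$ be bounded, and let $0<\kappa<1$. There is $C$ such that for $P\in\mathcal B$ and $\eta,p\in(0,1/4)$ there is a protocol with at most $C\log(1/p)$ experiments, each of cost at most $\eta^{-1}\exp(C\sqrt{\log(1/\eta)})$, with the following property. If $H$ is $L$-local and $\|P(H)\|\le\eta$, then with probability at least $1-p$ it estimates $\tau(P(H))$ within
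\begin{itemize}
\item $\kappa\eta$, if the initial state is $\tau$;
\item $\kappa\eta+\|P(H)-\tau(P(H))\|$, for an arbitrary fixed initial state.
\end{itemize}
\end{prop}
\begin{proof}
Take $m,A$ from Proposition \ref{pp_synthesis}, and fix an integer $N_0\ge2m+1$ with $5A^{1-N_0}\le\kappa/16$. Set
\[
\ell=\sqrt{\log(1/\eta)},\qquad N=\lceil\ell\rceil+N_0,\qquad t=A^{-2N},\qquad\lambda=c_Nt^m.
\]
Since $\lambda\eta\le A^{-N}\le\kappa/16$, there is a positive integer $R$ with $\phi:=R\lambda\eta\in[\kappa/16,\kappa/8]$. In the experiment we reset the probe to the state with $X=1$, apply $W^{[N]}(t)^R$, and measure $Y$. As $R\le A^{2mN+1}/\eta$, the cost is at most $\eta^{-1}e^{C\ell}$.

Again write $P$ for $P(H)$. We have $N(N-2m)\ge\ell^2+N$, and so $(A^Nt)^N\le A^{-N}t^m\eta$. Hence \eqref{eq_synthesis} gives
\[
\bigl\|W^{[N]}(t)^R-(Qe^{-i\lambda ZP})^R\bigr\|\le5RA^{-N}t^m\eta\le5A^{1-N}\phi.
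\]
Now $(Qe^{-i\lambda ZP})^R=Q^R\,\Xi$, where $\Xi$ is an ordered product of the $R$ unitaries $e^{-i\lambda ZP_j}$ with $P_j=Q^{-j}PQ^j$, $0\le j<R$. The operator $Q$ commutes with $Y$. Expanding the conjugations in power series, we find
\[
\Bigl\|\Xi^*Y\Xi-Y-2\lambda X\sum_jP_j\Bigr\|\le e^{2\phi}-1-2\phi\le4\phi^2.
\]
Let $\mu$ be the mean of the outcome and let $\omega$ be the initial state restricted to the bath. Then
\[
\Bigl|\frac{\eta\mu}{2\phi}-\frac1R\sum_j\omega(P_j)\Bigr|\le(2\phi+5A^{1-N})\,\eta\le\frac{\kappa\eta}2.
\]
If $\omega=\tau$, then $\omega(P_j)=\tau(P)$. In general the two differ by at most $\|P-\tau(P)\|$. It remains to estimate $\mu$ within $\kappa\phi\ge\kappa^2/16$, which takes $C\log(1/p)$ repetitions.
\end{proof}

\section{A layer stripping method}\label{sec_layer}

In this section $H$ has the form \eqref{eq_H}. We pass from one site to its neighbors, as in the propagation arguments of \cite{BBBG,BM}. Those arguments require a site to have only one neighbor that has not yet been reached. We avoid this restriction by separating the neighbors spectrally.

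\subsection{Separating the neighbors}
Call a real space of Hermitian operators \emph{stable} if it contains $1$, and contains $[x,[x,y]]$ whenever it contains $x$ and $y$. By \eqref{eq_jordan}, $\cJ_r(H)$ is stable. Let $\fs_w$ be the real span of the components of $\sigma_w$, and put
\[
\fl=\R1\oplus\bigoplus_{w\ne o}\fs_w.
\]
Then $[x,[y,z]]\in\fl$ for $x,y,z\in\fl$. In particular $\fl$ is stable.

\begin{lemma}\label{lm_separate}
Let $N_1,\dots,N_k$ be disjoint nonempty sets of qubits, let $S_j=\sum_{w\in N_j}\sigma_w$, and let $F=h+\sum_jJ_jS_j$ with $h\in\R^3$. Suppose that the real matrices $J_j$ are invertible and the $J_jJ_j^T$ are distinct. Then the smallest stable space containing the components of $F$ is the real span of $1$ and the components of $S_1,\dots,S_k$.
\end{lemma}
\begin{proof}
For $z,y\in\R^3$ we have $[z\cdot S_j,y\cdot S_j]=2i(z\times y)\cdot S_j$, and so
\[
[z\cdot S_j,[z\cdot S_j,y\cdot S_j]]=4\bigl(|z|^2y-(z\cdot y)z\bigr)\cdot S_j.
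\]
Thus the span is stable. For $u$ in a dense open subset of $\R^3$, the numbers $|J_j^Tu|$ are distinct and nonzero. The map $\ad_{u\cdot F}^2$ is then diagonalizable on the span, and its eigenspace for $4|J_j^Tu|^2$ is the plane $\{y\cdot S_j:y\perp J_j^Tu\}$. The spectral projection onto this plane is a real polynomial in $\ad_{u\cdot F}^2$. Since $J_j$ is invertible, it maps the span of the components of $F$ onto the plane. Hence any stable space containing these components contains the plane. Two nonparallel choices of $u$ give all components of $S_j$.
\end{proof}

\subsection{From one layer to the next}
Define the field at a site $v$ by
\[
B_v=h_v+\sum_{w\sim v,\ w\ne o}J_{vw}\sigma_w,
\]
so that $B_o=B$. For $v\ne o$, the terms of $K$ acting on $v$ add up to $\sigma_v\cdot B_v$. Therefore
\begin{equation}\label{eq_precession}
\delta\sigma_v^b=-2\sum_{a,c}\epsilon_{abc}\,\sigma_v^cB_v^a,
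\end{equation}
and for each cyclic permutation $(a,b,c)$ of $(1,2,3)$,
\begin{equation}\label{eq_field}
B_v^a=-\tfrac12\,\sigma_v^c\circ\delta\sigma_v^b.
\end{equation}
Let $\cM_r$ be the algebra of all operators on $V_r\setminus\{o\}$. By induction, $\delta^jB^a$ lies in $\cM_{j+1}$ and involves only terms of $H$ that meet $V_j$. Hence
\begin{equation}\label{eq_truncate}
P(H)=P(H_{[r]})\in\cM_r\qquad\text{for }P\in\cP_r.
\end{equation}

\begin{prop}\label{pp_generate}
Under Assumption \ref{assump}, $\cJ_r(H)$ is the Hermitian part of $\cM_r$, and $\cP_r(H)=\cM_r$.
\end{prop}
\begin{proof}
The case $r=0$ is trivial. Assume the claim for $r$, and let $v\in V_r$. The components of $B_v$ lie in $\cJ_{r+1}(H)$, by definition if $v=o$ and by \eqref{eq_field} otherwise. Lemma \ref{lm_separate} gives $\fs_w\subset\cJ_{r+1}(H)$ for all neighbors $w\ne o$ of $v$. Products of Pauli matrices at distinct sites are Jordan products, so the claim follows for $r+1$.
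\end{proof}

\begin{prop}\label{pp_unique}
Let $H$ satisfy Assumption \ref{assump} and let $\tilde H$ be any two-body Hamiltonian. If their moments agree on $\cP_r$, then $H_{[r]}$ and $\tilde H_{[r]}$ are gauge equivalent.
\end{prop}
\begin{proof}
Let $\Phi$ be the isomorphism of Lemma \ref{lm_Phi}. By Proposition \ref{pp_generate}, it is defined on $\cM_r$ and intertwines $\delta$ with $\tilde\delta$ on $\cM_{r-1}$. Put $\pi(o)=o$. We show by induction on the distance from $o$ that for each $w\in V_r\setminus\{o\}$ there is a site $\pi(w)$ with $\Phi(\fs_w)=\tilde\fs_{\pi(w)}$. Automorphisms of $M_2(\mathbb C)$ are inner. So whenever this holds, we conjugate $\tilde H$ by a unitary at $\pi(w)$ to obtain $\Phi\sigma_w=\sigma_{\pi(w)}$.

Let $v\in V_{r-1}$ be the probe or a site already treated. Then
\begin{equation}\label{eq_match}
\Phi B_v=\tilde B_{\pi(v)},
\end{equation}
by Lemma \ref{lm_Phi} and \eqref{eq_field}. Hence the stable space $\Phi^{-1}(\tilde\fl)$ contains the components of $B_v$. By Lemma \ref{lm_separate} it contains $\fs_w$ for each neighbor $w\ne o$ of $v$. The operators $\Phi\sigma_w^a$ are thus traceless elements of $\tilde\fl$ with square $1$. Such an element acts on a single site, since otherwise its square would contain two-body terms. The three operators anticommute, so they act on the same site. This completes the induction.

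The map $\pi$ is injective because $\Phi$ is. By \eqref{eq_match}, the terms of $\tilde H$ that meet $\pi(V_{r-1})$ are exactly the images of the terms of $H$ that meet $V_{r-1}$. In particular $\pi(V_k)=\tilde V_k$ for $k\le r$, and $\pi$ carries $H_{[r]}$ to $\tilde H_{[r]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(1)]
By Lemma \ref{lm_moments} all moments agree. Apply Proposition \ref{pp_unique} with $r$ larger than the diameters of both graphs.
\end{proof}

\section{The relations of a Hamiltonian}\label{sec_relations}

\subsection{Models and stability}
We treat all our families in one setting. A \emph{model of depth $r$} consists of a Euclidean space $E$, a linear map $\theta\mapsto H_\theta$ from $E$ to the Hamiltonians on a fixed finite set of sites containing the probe, a compact group $\G\subset O(E)$, and an open $\G$-invariant set $\cU\subset E$. We write
\[
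P(\theta)=P(H_\theta),\qquad d(\theta,\zeta)=\min_{g\in\G}|\theta-g\zeta|.
\]
The entries of $P(\theta)$ are polynomials in $\theta$. A Hamiltonian $H$, possibly on more sites, \emph{has parameter $\theta$} if, after an identification of sites, $P(H)=P(\theta)\otimes1$ for all $P\in\cP_r$. We also allow a finite disjoint union of models, with $d=\infty$ between different components.

Fix $1\le s\le r$. A \emph{relation} of $\theta$ is a polynomial $P\in\cJ_s$ with $P(\theta)=0$. Given $\theta$ and $\xi\in E$, a dot denotes the derivative at $\theta$ in the direction $\xi$.

\begin{definition}\label{def_regular}
A model is \emph{regular} if the following hold for some $s$.
\begin{itemize}
\item[(R1)] Two points of $\cU$ have the same moments on $\cP_r$ if and only if they lie in the same orbit.
\item[(R2)] The dimension of $\cJ_s(\theta)$ is locally constant on $\cU$.
\item[(R3)] If $\theta\in\cU$ and $\dot P=0$ for every relation $P$ of $\theta$, then $\xi$ is tangent to the orbit of $\theta$.
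\end{itemize}
\end{definition}

We give $\cJ_s$ the norm $|\cdot|$ for which the monomials are orthonormal. For a finite-dimensional subspace $\cF\subset\cJ_s$, let
\[
\Psi_\cF(\theta,\zeta)=\max\{|\tau(P(\theta))|:\ P\in\cF,\ |P|\le1,\ P(\zeta)=0\}.
\]
Equivalently, $\Psi_\cF(\theta,\zeta)$ is the Euclidean norm of the vector $(\tau(P_j(\theta)))_j$, where the $P_j$ form an orthonormal basis of the relations of $\zeta$ in $\cF$.

\begin{prop}\label{pp_stable}
Consider a regular model and a compact $\G$-invariant set $\Theta\subset\cU$. There are $\cF$, $C_0\ge1$ and $\eta_0>0$ such that, for $\theta,\zeta\in\Theta$ with $d(\theta,\zeta)\le2\eta_0$,
\begin{align}
d(\theta,\zeta)&\le C_0\Psi_\cF(\theta,\zeta),\label{eq_stable}\\
\|P(\theta)\|&\le C_0|P|\,d(\theta,\zeta)\quad\text{for every relation $P\in\cF$ of $\zeta$.}\label{eq_small}
\end{align}
\end{prop}
\begin{proof}
The norm $\|P(\theta)\|=\lim_k\tau(P(\theta)^{2k})^{1/2k}$ is $\G$-invariant by (R1). So for any $\cF$, estimate \eqref{eq_small} follows from the Lipschitz continuity of polynomials on bounded sets.

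Let $\cF_k$ be finite-dimensional spaces increasing to $\cJ_s$. If \eqref{eq_stable} fails for all choices, there are $\theta_k,\zeta_k\in\Theta$ with
\[
0<d_k:=|\theta_k-\zeta_k|=d(\theta_k,\zeta_k)\le1/k,\qquad\Psi_{\cF_k}(\theta_k,\zeta_k)\le d_k/k.
\]
After passing to a subsequence, $\zeta_k\to\theta$ and $(\theta_k-\zeta_k)/d_k\to\xi$ with $|\xi|=1$. Since $\zeta_k$ is a point of its orbit nearest to $\theta_k$, the vector $\theta_k-\zeta_k$ is orthogonal to $\mathfrak a\zeta_k$ for every $\mathfrak a$ in the Lie algebra of $\G$. Hence $\xi$ is orthogonal to the orbit at $\theta$.

Choose $F_1,\dots,F_l\in\cJ_s$ whose values at $\theta$ form a basis of $\cJ_s(\theta)$. By (R2) their values form a basis at all nearby points $\zeta$. If $P$ is a relation of $\theta$, we can therefore write
\[
P(\zeta)=\sum_jc_j(\zeta)F_j(\zeta),
\]
with smooth real functions $c_j$ that vanish at $\theta$. In particular $\dot P\in\cJ_s(\theta)$. The polynomials $P_k=P-\sum_jc_j(\zeta_k)F_j$ are relations of $\zeta_k$. They converge to $P$ in a fixed finite-dimensional space, and they lie in $\cF_k$ for large $k$. Thus
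\[
\tau(\dot P)=\lim_k\frac{\tau(P_k(\theta_k))-\tau(P_k(\zeta_k))}{d_k}=0.
\]
This holds for every relation of $\theta$. Applying it to $P\circ F_j$, we get $\tau(\dot P\,F_j(\theta))=0$ for all $j$. As $\dot P\in\cJ_s(\theta)$, it follows that $\dot P=0$. By (R3), $\xi$ is tangent to the orbit, a contradiction.
\end{proof}

\subsection{Two-body Hamiltonians on graphs}\label{sub_graph}
Fix $r$ and $\Delta$. Up to isomorphism, finitely many rooted graphs occur as the graph of $H_{[r]}$ when the degree is at most $\Delta$. For each of them let $E$ be the space of the fields on $V_{r-1}$ and the couplings on the edges. Let $\G$ be generated by the automorphisms of the rooted graph and the rotations of the individual spins other than $o$. Let $\cU$ be the set where all these couplings are invertible and Assumption \ref{assump} holds. By \eqref{eq_truncate}, the coefficients of $H_{[r]}$ are a parameter of $H$ in the union of these models.

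\begin{prop}\label{pp_graph}
This model is regular, with $s=r$.
\end{prop}
\begin{proof}
Gauge transformations preserve moments, so Proposition \ref{pp_unique} gives (R1). Proposition \ref{pp_generate} gives (R2).

Let $\xi$ be as in (R3). Then $D(P(\theta))=\dot P$ defines a linear map on the Hermitian part of $\cM_r$. It obeys the Leibniz rule for Jordan products and double commutators, and
\[
D1=0,\qquad DB=\dot B,\qquad D(\delta x)=\dot\delta x+\delta(Dx)\quad\text{for Hermitian }x\in\cM_{r-1}.
\]
For $y\in\fs_w$, the direction $i[y,H_\theta]$ is tangent to the orbit. Adding it to $\xi$ preserves the hypothesis of (R3) and adds $i[y,\cdot\,]$ to $D$. We show, by induction on the distance from $o$, that such additions achieve $D\sigma_w=0$ for all $w\ne o$.

Let $v\in V_{r-1}$ be the probe or a site with $D\sigma_v=0$. Then
\begin{equation}\label{eq_DB}
DB_v=\dot B_v,
\end{equation}
where for $v\ne o$ we use \eqref{eq_field} for both $H_\theta$ and $H_\xi$. The space $\{x\in\fl:Dx\in\fl\}$ is stable by the Leibniz rule, and it contains the components of $B_v$. By Lemma \ref{lm_separate}, $D\sigma_w^a\in\fl$ for each neighbor $w\ne o$ of $v$. Write $D\sigma_w^a=c+z\cdot\sigma_w+x$, with $c\in\R$ and $x\in\bigoplus_{w'\ne w}\fs_{w'}$. Since $(\sigma_w^a)^2=1$,
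\[
0=\sigma_w^a\circ D\sigma_w^a=c\,\sigma_w^a+z_a+\sigma_w^ax,
\]
so $c=0$ and $x=0$. Thus $D$ maps $\fs_w$ to itself. It is antisymmetric there, because the products $\sigma_w^a\circ\sigma_w^b$ are scalars. Hence it equals $i[y,\cdot\,]$ on $\fs_w$ for some $y\in\fs_w$. Subtracting this direction makes $D\sigma_w=0$ and does not change $D$ at the other sites.

At the end of the induction, $D$ vanishes on $\fl$. By \eqref{eq_DB}, $\dot B_v=0$ for all $v\in V_{r-1}$. So the modified vector $\xi$ is zero.
\end{proof}

\subsection{The translation-invariant family}\label{sub_lattice}
For $\theta=(h,J)$, let $H_\theta=H_{[2]}$ with $H$ as in \eqref{eq_lattice}. Let $r=2$, let $\G$ be the group of order two generated by $J\mapsto J^T$, and let $\cU=\{q\ne0\}$. By \eqref{eq_truncate}, the Hamiltonian \eqref{eq_lattice} has parameter $\theta$.

\begin{prop}\label{pp_lattice}
This model is regular, with $s=1$.
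\end{prop}
\begin{proof}
Put $S_\pm=\sum_{j=1}^n\sigma_{\pm e_j}$, and let $\fs_\pm$ be the real span of the components of $S_\pm$. The field is
\[
B=h+JS_++J^TS_-.
\]
On $\cU$, Lemma \ref{lm_separate} applies to it. Hence $\cJ_1(\theta)$ is the Jordan algebra generated by $1$, $\fs_+$ and $\fs_-$. This does not depend on $\theta$, which proves (R2).

Inversion preserves moments. For the other half of (R1), let $(h,J),(\tilde h,\tilde J)\in\cU$ have the same moments on $\cP_2$, and let $\Phi$ be as in Lemma \ref{lm_Phi}. Taking the trace of $B$ gives $h=\tilde h$. By Lemma \ref{lm_separate}, $\Phi$ restricts to an automorphism of the Lie algebra $\fs_+\oplus\fs_-\cong\mathfrak{so}(3)\oplus\mathfrak{so}(3)$. It preserves or exchanges the summands, and after replacing $\tilde J$ by $\tilde J^T$ if necessary, it preserves them. Then $\Phi S_\pm=R_\pm S_\pm$ with $R_\pm\in SO(3)$, and $\Phi B=\tilde B$ reads
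\[
\tilde J=JR_+,\qquad\tilde J^T=J^TR_-.
\]
Computing $\tilde J^T\tilde J$ from each formula, we get $R_+^TJ^TJR_+=J^TJ$. Next, \eqref{eq_precession} gives
\[
\tau\bigl((z\cdot S_+)\,\delta(y\cdot S_+)\bigr)=-2n\det(h,y,z),\qquad y,z\in\R^3,
\]
and the same holds for $\tilde\delta$. Applying $\Phi$, we find $\det(h,y,z)=\det(h,R_+^Ty,R_+^Tz)$, that is, $R_+h=h$. So $R_+$ fixes the basis $h,J^TJh,(J^TJ)^2h$. Thus $R_+=1$ and $\tilde J=J$.

Finally let $\xi=(\dot h,\dot J)$ be as in (R3), and let $u\in\R^3\setminus\{0\}$. The four numbers
\[
\lambda_{\pm\pm}=u\cdot h\pm n|J^Tu|\pm n|Ju|
\]
are eigenvalues of $u\cdot B$ and depend smoothly on the parameter. Let $f$ be the minimal polynomial of $u\cdot B$ at $\theta$. Then $f(\sum_au_ab_0^a)$ is a relation, so its value at $\theta+t\xi$ is $O(t^2)$. The roots of $f$ are simple, and therefore $\dot\lambda_{\pm\pm}=0$. As $u$ is arbitrary, the derivatives of $h$, $JJ^T$ and $J^TJ$ vanish.

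Write $J=O_1\operatorname{diag}(s_1,s_2,s_3)O_2^T$ with $O_1,O_2$ orthogonal and $s_a>0$, and put $M=O_1^T\dot JO_2$. Then
\[
s_bM_{ab}+s_aM_{ba}=0,\qquad s_aM_{ab}+s_bM_{ba}=0.
\]
The $s_a$ are distinct, since $J^TJ$ has a cyclic vector. Hence $M=0$ and $\xi=0$.
\end{proof}

\section{Reconstruction of the parameters}\label{sec_recon}

\subsection{The reconstruction scheme}

\begin{theorem}\label{thm_recon}
Consider a regular model, a compact set $\Theta\subset\cU$, and $L\ge1$. On the class of $L$-local Hamiltonians with a parameter $\theta\in\Theta$, the orbit of $\theta$ can be learned at the nearly Heisenberg rate, with the error measured by $d$.
\end{theorem}
\begin{proof}
We may assume that $\Theta$ is $\G$-invariant. Take $\cF,C_0,\eta_0$ from Proposition \ref{pp_stable}, decrease $\eta_0$ so that $2C_0\eta_0<1/4$, and set
\[
\kappa=\frac1{2C_0(C_0+2)}.
\]

\emph{Step 1: a first approximation.} The set of pairs in $\Theta^2$ at distance at least $\eta_0$ is compact. By (R1), each such pair is separated by a moment. Hence there are finitely many moments and $\kappa_0>0$ such that, on each such pair, one of them differs by more than $2\kappa_0$. Estimate these moments within $\kappa_0$ by Lemma \ref{lm_moments}, and choose $\hat\theta\in\Theta$ whose moments are within $\kappa_0$ of the estimates. If the estimates are correct, such a point exists and $d(\theta,\hat\theta)<\eta_0$. If there is none, choose any point.

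\emph{Step 2: halving the error.} Suppose that $d(\theta,\hat\theta)\le\eta\le\eta_0$. Choose a $\kappa\eta$-net $\mathcal N$ in the set $\{\zeta\in\Theta:|\zeta-\hat\theta|\le\eta\}$ with at most $(3/\kappa)^{\dim E}$ points. Then $d(\theta,\zeta)\le2\eta$ for all $\zeta\in\mathcal N$, and $d(\theta,\zeta_0)\le\kappa\eta$ for some $\zeta_0\in\mathcal N$.

For each $\zeta\in\mathcal N$, take an orthonormal basis $P_j$ of its relations in $\cF$. By \eqref{eq_small}, $\|P_j(H)\|\le2C_0\eta$. Apply Proposition \ref{pp_small} to the unit ball of $\cF$, with $2C_0\eta$ in place of $\eta$ and with a sufficiently small fixed relative accuracy. This yields each $\Psi_\cF(\theta,\zeta)$ within $\kappa\eta$. Let $\zeta_*$ have the smallest estimate. By \eqref{eq_stable} and \eqref{eq_small},
\[
d(\theta,\zeta_*)\le C_0\Psi_\cF(\theta,\zeta_*)\le C_0\bigl(\Psi_\cF(\theta,\zeta_0)+2\kappa\eta\bigr)\le C_0(C_0+2)\kappa\eta=\eta/2.
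\]
Replace $\hat\theta$ by $\zeta_*$ and $\eta$ by $\eta/2$, and repeat until $\eta\le\eps$.

\emph{Step 3: the cost.} There are $O(\log(1/\eps))$ rounds, each with a bounded number of estimates. Allow each estimate a failure probability $p/(C\log(1/\eps))$. A round then has $O(\log(p^{-1}\log(1/\eps)))$ experiments. Each of them costs at most $\eps^{-1}\exp(C\sqrt{\log(1/\eps)})$, whether or not the earlier rounds succeeded. Absorbing the logarithms of $1/\eps$ in the exponential gives the bounds of Definition \ref{def_rate}.
\end{proof}

\subsection{Proof of Theorems \ref{thm_main}(2) and \ref{thm_lattice}}
The inequalities which define the two classes cut out compact subsets of $\cU$ in the models of Sections \ref{sub_graph} and \ref{sub_lattice}. So Propositions \ref{pp_graph} and \ref{pp_lattice} and Theorem \ref{thm_recon} prove both results for $\beta=0$. It remains to treat an unknown initial state in Theorem \ref{thm_main}(2). We modify Steps 1 and 2, using that $\cP_r(\theta)=\cM_r$ is a full matrix algebra.

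Let $\omega$ be the restriction of the initial state to $\cM_r$. As $\cM_r$ is simple, $P(\theta)=0$ if and only if $\omega((P'PP'')(\theta))=0$ for all $P',P''\in\cP_r$. Thus the numbers $\omega(P(\theta))$, $P\in\cP_r$, determine the kernel of the evaluation map. The quotient by this kernel has a unique tracial state. So these numbers determine the moments on $\cP_r$, and hence the orbit of $\theta$. The pairs $(\theta,\omega)$ form a compact set. Step 1 therefore applies to these pairs, with $\omega(P(\theta))$ in place of the moments.

For Step 2, let $w$ run over the Pauli strings in $\cM_r$, including $1$. By Proposition \ref{pp_generate}, for $\zeta\in\Theta$ there are $\Sigma_w\in\cJ_r$ with $\Sigma_w(\zeta)=w$. They can be chosen in a bounded set independent of $\zeta$, because polynomials that give a basis at one point do so nearby and $\Theta$ is compact. For a relation $P\in\cF$ of $\zeta$ with $|P|\le1$, put
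\[
P^\sharp=\frac1{\dim\cM_r}\sum_w\Sigma_wP\Sigma_w.
\]
By \eqref{eq_jordan}, these polynomials lie in a bounded subset of $\cJ_r$. Choose the gauge so that $|\theta-\zeta|\le2\eta$. Then $\Sigma_w(\theta)=w+O(\eta)$ and $P(\theta)=O(\eta)$. The average of $wxw$ over $w$ is $\tau(x)1$ for $x\in\cM_r$, and so
\[
P^\sharp(\theta)=\tau(P(\theta))\,1+O(\eta^2).
\]
Apply the second statement of Proposition \ref{pp_small} to $P^\sharp$. For any fixed $\kappa'>0$, it estimates $\tau(P(\theta))$ within $\kappa'\eta+O(\eta^2)$. After decreasing $\eta_0$, this is the accuracy needed in Step 2. The cost is bounded as before. \qed

\section{General local interactions}\label{sec_general}

For interactions of longer range or higher order, and for other local dimensions, conditions (R2) and (R3) need not be checked. At generic parameters they follow from identifiability.

\begin{theorem}\label{thm_general}
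Suppose that a model with one component satisfies \textup{(R1)}. There is a proper real algebraic subset $\mathcal Z\subset E$ such that the conclusion of Theorem \ref{thm_recon} holds for every compact set $\Theta\subset\cU\setminus\mathcal Z$.
\end{theorem}
\begin{proof}
Consider the dimension of $\cJ_r(\theta)$ and the dimension of the span of the differentials $d_\theta\tau(P(\theta))$, $P\in\cJ_r$. Let $\mathcal Z$ be the set where one of them is less than its maximum over $E$. It is a proper algebraic subset, since each condition is the vanishing of a family of minors. The first dimension is the rank of the form $\tau(P(\theta)P'(\theta))$ on $\cJ_r$. So by (R1) both dimensions are $\G$-invariant on $\cU$. We claim that the model is regular on $\cU\setminus\mathcal Z$, with $s=r$. Only (R3) needs proof.

Let $\theta\in\cU\setminus\mathcal Z$ and let $\xi$ be as in (R3). Given $P\in\cJ_r$, choose a real polynomial $f$ with $f=0$ and $f'=1$ on the spectrum of $P(\theta)$. Then $f(P)$ is a relation. Differentiating its trace gives
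\[
0=\tau\bigl(f'(P(\theta))\dot P\bigr)=\tau(\dot P).
\]
Choose a maximal family of the functions $\tau(P(\cdot))$, $P\in\cJ_r$, whose differentials at $\theta$ are independent. Near $\theta$ their common level set is a manifold, and $\xi$ is tangent to it. Since $\theta\notin\mathcal Z$, the differentials of all the other functions $\tau(P(\cdot))$, $P\in\cJ_r$, vanish along this manifold near $\theta$. Thus there is a smooth curve $\theta(t)\in\cU$, $0\le t\le t_0$, starting at $\theta$ with velocity $\xi$, on which all these functions are constant.

In particular $\tau(P(\theta(t))^2)$ is constant, so a relation of $\theta$ is a relation of every $\theta(t)$. The matrix functions $t\mapsto P(\theta(t))$, $P\in\cJ_r$, therefore form a finite-dimensional space, which is closed under $\circ$. Let $x_1,\dots,x_k$ be a basis of it. Since $x_ix_j+x_jx_i$ is a linear combination of the $x_l$, the unital algebra they generate is spanned by the products $x_{j_1}\cdots x_{j_l}$ with $j_1<\dots<j_l$. This is a finite-dimensional $*$-algebra of continuous matrix functions, so it is spanned by its projections. A continuous family of projections has constant trace. Hence $\tau(P(\theta(t)))$ is constant for every $P\in\cP_r$. By (R1) the curve stays in the orbit of $\theta$, which is a compact submanifold. So $\xi$ is tangent to the orbit.
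\end{proof}

\end{document}
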